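\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Wald}{\mathrm{Wald}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Rel}{\mathrm{Rel}}
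\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}

\title{Waldhausen $K$-theory is an equivalence of homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that inverting the $K$-theory equivalences in the category of Waldhausen categories yields the $\infty$-category of connective spectra. This is the analogue of Thomason's theorem for symmetric monoidal categories, and it upgrades the right inverse to Waldhausen $K$-theory found by Calle and Chan to a two-sided inverse. The main step is to realize the homotopy colimit of the $K$-theory spectra of any diagram of Waldhausen categories as the $K$-theory of a single Waldhausen category.
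\end{abstract}

\maketitle

\section{Introduction}

Segal and Waldhausen each gave a way to turn a structured category into a connective spectrum \cite{Seg74,Wal85}. We write $K^S$ for Segal's functor on symmetric monoidal categories and $K$ for Waldhausen's functor on categories with cofibrations and weak equivalences. Thomason \cite{Tho95} and Mandell \cite{Man10} showed that $K^S$ becomes an equivalence with connective spectra once the maps that it sends to stable equivalences are inverted.

Less is known about $K$. Calle and Chan \cite{CC25} factor $K^S$ through Waldhausen categories and deduce that $K$ has a right inverse up to homotopy. This makes the homotopy category of connective spectra a retract of the localization of Waldhausen categories at the class $W_K$ of \emph{$K$-equivalences}, the exact functors that induce equivalences on $K$-theory. It does not say whether every map $K(\cat C)\to K(\cat C')$ comes from a zig-zag of exact functors, or whether two Waldhausen categories with equivalent $K$-theory are linked by $K$-equivalences. The categories in \cite{CC25} have split cofibrations, so an exact functor out of one of them sees only the direct sum $K$-theory of its target.

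Our main theorem settles both questions by showing that the retract is the whole localization. Below, $\Sp^\Sigma$ is the category of symmetric spectra and $\Sp^{\geq0}$ is the $\infty$-category of connective spectra.

\begin{theorem}\label{thm:main}
There are functors $\cat R\colon\Sp^\Sigma\to\Wald$ and $\cat T\colon\Wald\to\Wald$ with the following properties.
\begin{enumerate}
\item[(i)] The spectrum $K(\cat R(E))$ is naturally equivalent to the connective cover of $E$.
\item[(ii)] For every Waldhausen category $\cat C$ there are natural $K$-equivalences
$\cat C\leftarrow\cat T(\cat C)\to\cat R(K(\cat C))$.
\end{enumerate}
Consequently $K$ induces an equivalence of $\infty$-categories
\[
\Wald[W_K^{-1}]\xrightarrow{\ \simeq\ }\Sp^{\geq0}.
\]
More generally, for every small category $B$, it identifies the localization of $\Fun(B,\Wald)$ at the objectwise $K$-equivalences with $\Fun(B,\Sp^{\geq0})$.
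\end{theorem}

Thus every homotopy coherent diagram of connective spectra is the $K$-theory of a strictly commuting diagram of exact functors, and that diagram is unique up to zig-zags of $K$-equivalences.

The category $\cat R(E)$ is obtained by gluing together all countable Waldhausen categories whose $K$-theory is equipped with a map to $E$. The gluing is provided by the next result, which requires no cylinder functors and no saturation or extension axiom.

\begin{theorem}\label{thm:hocolim intro}
To every small diagram $D\colon J\to\Wald$ one can functorially associate a Waldhausen category $\cH(J,D)$ whose $K$-theory is naturally equivalent to the homotopy colimit of $K\circ D$.
\end{theorem}

As an application we extend the factorization theorem of Calle and Chan to every construction of connective spectra, and we show that the factorization is essentially unique.

\begin{corollary}\label{cor:factor}
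Let $\Phi\colon\cat A\to\Sp^\Sigma$ be a functor with connective values. There is a functor $\Gamma\colon\cat A\to\Wald$ with $K\circ\Gamma\simeq\Phi$, and on any small subcategory of $\cat A$ two such functors are joined by a zig-zag of natural $K$-equivalences. For $\Phi=K^S$, every such $\Gamma$ induces an equivalence from the localization of symmetric monoidal categories at the $K^S$-equivalences to $\Wald[W_K^{-1}]$.
\end{corollary}

\begin{remark}
The analogue of Theorem \ref{thm:main} for stable $\infty$-categories is false. Their $K$-groups are naturally modules over $K_*(\mathbb S)$, so zig-zags of exact functors induce linear maps. The composite $K(\mathbb S)\to\mathbb S\to K(\mathbb S)$ of the trace and the unit is not linear, because it fixes $1$ and kills $K_5(\mathbb S)\otimes\mathbb Q\cong\mathbb Q$.
\end{remark}

\subsection{Related work}
The closest earlier result is that of Calle and Chan \cite{CC25}. Our proofs do not rely on their theorems, but the category of Definition \ref{def:rel} is a variant of their Waldhausen structure on spans of finite sets. Thomason's theorem has been extended to multicategories by Johnson and Yau \cite{JY} and to genuine equivariant spectra by Calle, Chan and P\'eroux \cite{CCP}. Theorem \ref{thm:hocolim intro} is the counterpart of Thomason's homotopy colimit of symmetric monoidal categories \cite{Tho82}, and our use of a comma category to define $\cat R$ follows the pattern of \cite{Tho95,Man10}. For stable $\infty$-categories, Ramzi, Sosnilo and Winges realize every spectrum as a nonconnective $K$-theory spectrum \cite{RSW24} and identify the localization at the motivic equivalences with localizing motives \cite{RSW25}. The role of finite pointed sets in Proposition \ref{prop:dense} is suggested by the universal properties of $K$-theory in \cite{Bar16,BGT13}.

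\section{Preliminaries}

This section fixes conventions and lists the standard results that we use. We write $\Spc$ and $\Sp$ for the $\infty$-categories of spaces and spectra, and $|\cat A|$ for the classifying space of a category. Colimits and natural equivalences of spaces and spectra are meant in these $\infty$-categories. We give $\Sp^\Sigma$ its stable simplicial model structure \cite{HSS00}. For small $B$, the localization of $\Fun(B,\Sp^\Sigma)$ at the objectwise stable equivalences is $\Fun(B,\Sp)$ \cite[Proposition 1.3.4.25]{HA}. To keep our categories small, all finite sets and finite posets are taken to be hereditarily finite.

\subsection{Waldhausen $K$-theory}
A Waldhausen category is a small category with cofibrations and weak equivalences in the sense of \cite[\S\S1.1--1.2]{Wal85}. It has a chosen zero object $*$, and its weak equivalences are only required to form a subcategory that contains the isomorphisms and satisfies the gluing axiom. The morphisms of $\Wald$ are the exact functors, which preserve $*$. The iterated $S_\bullet$-construction defines a functor $K\colon\Wald\to\Sp^\Sigma$ \cite[\S6]{GH99} with the following properties.
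\begin{enumerate}
\item[(K1)] The spectrum $K(\cat C)$ is connective and $\Omega^\infty\Sigma K(\cat C)\simeq|wS_\bullet\cat C|$. The functor $K$ preserves finite products and directed unions, and a natural weak equivalence of exact functors induces a homotopy \cite[\S\S1.3, 1.5]{Wal85}.
\item[(K2)] A cofibration sequence $f'\cof f\twoheadrightarrow f''$ of exact functors gives $K(f)\simeq K(f')+K(f'')$ \cite[Proposition 1.3.2, Theorem 1.4.2]{Wal85}.
\item[(K3)] For finite pointed sets, with injections as cofibrations and bijections as weak equivalences, the object $S^0$ defines an equivalence $\mathbb S\to K(\Fin_*)$. This is the Barratt--Priddy--Quillen theorem; see \cite{Seg74} and \cite[\S1.8]{Wal85}.
\end{enumerate}
We also use that $\Omega^\infty\colon\Sp^{\geq0}\to\Spc$ is conservative and preserves sifted colimits \cite[Proposition 1.4.3.9]{HA}.

Recall that forgetting quotients is an equivalence from $S_n\cat C$ to the category of \emph{flags} $*=A^0\cof A^1\cof\dots\cof A^n$. A map of flags $A\to B$ is a cofibration when each $B^{i-1}\cup_{A^{i-1}}A^i\to B^i$ is a cofibration. We need the same construction for other posets.

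\begin{definition}
For a finite poset $Q$, let $S_Q\cat C$ be the category of functors $A$ from the poset of pairs $x\leq y$ in $Q$ to $\cat C$ whose restriction along every monotone map $[n]\to Q$ lies in $S_n\cat C$. A morphism is a cofibration or weak equivalence if all these restrictions are.
\end{definition}

This is a Waldhausen category, with pushouts along cofibrations formed pointwise. A monotone map $g\colon Q'\to Q$ gives an exact functor $g^*\colon S_Q\cat C\to S_{Q'}\cat C$, and an inequality $g\leq g'$ gives a natural transformation $g^*\Rightarrow g'^*$. In particular,
\begin{equation}\label{eq:adj}
\text{if $ge=\id$ and $eg\leq\id$, then $g^*$ is left adjoint to $e^*$, with identity unit.}
\end{equation}

\subsection{Grothendieck constructions}
Let $p\colon\cat E\to B$ be an opfibration with fibers $\cat E_b$. Every morphism of $\cat E$ is a cocartesian morphism followed by a morphism in a fiber, which we call its \emph{vertical part}.
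\begin{enumerate}
\item[(G1)] Suppose that the image in $B$ of a span in $\cat E$ has a pushout $b$. Push the span forward to $\cat E_b$. If the result has a pushout that is preserved by all pushforward functors, then this is a pushout of the original span. This is immediate from the universal properties.
\item[(G2)] There is an equivalence $|\cat E|\simeq\colim_b|\cat E_b|$, natural in maps of opfibrations \cite{Tho79}.
\item[(G3)] A functor over $B$ between opfibrations is a homotopy equivalence if it is one on each fiber, even when it does not preserve cocartesian morphisms. Indeed, $|\cat E|\simeq\colim_b|p\downarrow b|$ naturally for all categories over $B$, and $\cat E_b\to p\downarrow b$ has a left adjoint.
\end{enumerate}

We write $\Fam(\cat A)$ for the free completion of $\cat A$ under finite coproducts. Its objects are finite families $(a_s)_{s\in S}$. A morphism to $(b_t)_{t\in T}$ is a function $\alpha\colon S\to T$ together with maps $a_s\to b_{\alpha(s)}$.

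Finally, $\Diag$ is the category of pairs $(J,D)$ with $J$ a small category and $D\colon J\to\Wald$ a functor. A morphism $(J,D)\to(J',D')$ is a functor $f\colon J\to J'$ together with a natural transformation $D\Rightarrow D'f$.

\section{Proofs of main results}

We first prove Theorem \ref{thm:hocolim intro} in the following more precise form. We then write every connective spectrum as a canonical colimit of $K$-theory spectra, and combine the two results to obtain Theorem \ref{thm:main}.

\begin{theorem}\label{thm:hocolim}
There is a functor $\cH\colon\Diag\to\Wald$ together with
\begin{enumerate}
\item[(i)] a natural equivalence $K(\cH(J,D))\simeq\colim_JK\circ D$, and
\item[(ii)] a $K$-equivalence $\varepsilon\colon\cH(\mathrm{pt},\cat C)\to\cat C$ for every Waldhausen category $\cat C$.
\end{enumerate}
\end{theorem}

The natural candidate for $\cH(J,D)$ is the category of finite families in the Grothendieck construction $\int D$. It has no zero object, because a map cannot forget a label in $J$. We therefore filter each object by a finite poset and let every subquotient carry its own labels, so that a quotient forgets the labels of the part it collapses. To obtain the gluing axiom we also give each nontrivial layer a nonempty ``volume'', which prevents a weak equivalence from moving the layer into a subobject.

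\subsection{The Waldhausen category $\cH(J,D)$}

Put $U(D)=\Fam(\int D)$. The projection $U(D)\to\Fam(J)$ is an opfibration. Its fiber over $i=(j_s)$ is the Waldhausen category $D_i=\prod_sD(j_s)$, and pushforward along $(\alpha,(u_s))$ is the exact functor
\[
(A_s)_s\longmapsto\Big(\bigvee_{\alpha(s)=t}D(u_s)A_s\Big)_t.
\]

\begin{definition}
A morphism of $U(D)$ is a \emph{weak equivalence} if its vertical part is one. It is a \emph{cofibration} if its vertical part is a cofibration and its image in $\Fam(J)$ is a coproduct inclusion.
\end{definition}

\begin{lemma}\label{lem:U}
With the initial object $\emptyset$ in place of a zero object, $U(D)$ satisfies the axioms of a Waldhausen category. The gluing axiom also holds for cocartesian morphisms. A morphism in $\Diag$ induces a functor that preserves $\emptyset$, cofibrations, weak equivalences, cocartesian morphisms, and pushouts along cofibrations.
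\end{lemma}

\begin{proof}
Both classes contain the isomorphisms, and they are closed under composition because pushforward is exact. Every map out of $\emptyset$ is a cofibration. Coproduct inclusions in $\Fam(J)$ admit pushouts and are stable under them, so (G1) gives the same for cofibrations.

Given a map between two spans, push both spans forward to the fiber containing the second pushout. The three comparison maps become pushforwards of their vertical parts, and the map that they induce on pushouts is the vertical part of the map in question. The gluing axiom in that fiber gives the claim for weak equivalences. The same argument with isomorphisms gives it for cocartesian maps.

A morphism in $\Diag$ induces a map of opfibrations that preserves coproducts on the base and is exact on fibers. This gives the last assertion.
\end{proof}

\begin{definition}\label{def:rel}
Let $\Rel$ be the category of finite sets and relations. A \emph{cofibration} is the graph of an injection. A \emph{weak equivalence} $A\to A'$ is the converse of the graph of a surjection $A'\to A$.
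\end{definition}

\begin{lemma}\label{lem:rel}
The category $\Rel$ is a Waldhausen category. If $i$ is a cofibration and both $r$ and $ri$ are weak equivalences, then $i$ is an isomorphism.
\end{lemma}

\begin{proof}
The empty set is a zero object and disjoint union is a coproduct. So the pushout of $A\cof A\sqcup Z$ along $A\to C$ is $C\cof C\sqcup Z$. Consider a map of such spans given by surjections $A'\sqcup Z'\to A\sqcup Z$, $A'\to A$ and $C'\to C$. Commutativity says that each element of $A$ has the same preimage under the first two surjections. Hence the first restricts to a surjection $Z'\to Z$, and the map of pushouts is the converse of the surjection $C'\sqcup Z'\to C\sqcup Z$. For the last claim, the surjection defining $r$ takes all its values in the image of $i$.
\end{proof}

Fix $(J,D)$. For a finite poset $Q$ put $U_Q=U(S_Q\circ D)$. The functors $g^*$ and the transformations $g^*\Rightarrow g'^*$ act memberwise on families, so \eqref{eq:adj} holds for the categories $U_Q$. Lemma \ref{lem:U} applies to each $g^*$. An \emph{interval} of a poset is a subset $[x,y]=\{z\mid x\leq z\leq y\}$ with $x\leq y$.

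\begin{definition}
A \emph{system} $X$ on a finite poset $L$ consists of
\begin{itemize}
\item an object $X_I\in U_I$ for every interval $I$, with $X_I=\emptyset$ if $I$ is a single point;
\item cocartesian \emph{transition maps} $X_I\to X_{I'}|_I$ for $I\subseteq I'$, compatible with identities and composition;
\item an object $V_X\in S_L\Rel$, called the \emph{volume}.
\end{itemize}
A morphism $X\to Y$ consists of maps $X_I\to Y_I$ commuting with the transition maps, and a map $V_X\to V_Y$. It is a cofibration or weak equivalence if all of these components are. We write $\Sys(L)$ for the category of systems.
\end{definition}

A monotone map $g\colon M\to L$ induces $g^*\colon\Sys(L)\to\Sys(M)$ by
\[
(g^*X)_{[x,y]}=(g|_{[x,y]})^*X_{[gx,gy]},\qquad V_{g^*X}=g^*V_X,
\]
and this is strictly functorial in $g$. By Lemmas \ref{lem:U} and \ref{lem:rel}, pushouts along cofibrations exist in $\Sys(L)$ and are formed componentwise. Their transition maps are cocartesian by the gluing axiom for cocartesian morphisms. Cofibrations of systems are stable under pushout, the gluing axiom holds, and $g^*$ preserves all of this structure.

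\begin{definition}\label{def:H}
An object of $\cH=\cH(J,D)$ is a pair $(L,X)$, where $L$ is a finite poset with least element $0$ and greatest element $1$, and $X$ is a system on $L$ such that
\begin{equation}\label{eq:pos}
V_X(x,y)\neq\emptyset\quad\text{whenever }x<y.
\end{equation}
A morphism $(g,\varphi)\colon(L,X)\to(M,Y)$ consists of a monotone map $g\colon M\to L$ with $g(1)=1$ and a map of systems $\varphi\colon g^*X\to Y$. Composition is $(h,\psi)(g,\varphi)=(gh,\psi\circ h^*\varphi)$. The morphism $(g,\varphi)$ is
\begin{itemize}
\item a \emph{weak equivalence} if $g(0)=0$ and $\varphi$ is a weak equivalence;
\item a \emph{cofibration} if $\varphi$ is a cofibration, $g$ has a left adjoint $e$ with $ge=\id$, and $e^*\varphi\colon X\to e^*Y$ is an isomorphism.
\end{itemize}
\end{definition}

We often write $X$ for $(L,X)$. Both classes contain the isomorphisms and are closed under composition. For a cofibration we have $e(0)=0$, and therefore $g(0)=0$.

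The poset $[0]$ carries exactly one system, and its pullback to any poset is the initial system. It follows that $[0]$ defines a zero object $*$ of $\cH$, and that every map $*\to X$ is a cofibration. An object is a zero object exactly when its poset is a point, that is, when $V_X(0,1)=\emptyset$. In particular, the source of a weak equivalence is zero if and only if the target is.

\begin{lemma}\label{lem:pushout}
Let $(g,\varphi)\colon(L,X)\cof(L',X')$ be a cofibration with left adjoint $e$, and let $(h,\chi)\colon(L,X)\to(N,Z)$ be any morphism. Let $N'=N\times_LL'$, with projections $g'\colon N'\to N$ and $h'\colon N'\to L'$, and put
\[
Z'=g'^*Z\cup_{(hg')^*X}h'^*X'.
\]
Then $(N',Z')$ is a pushout in $\cH$, and $Z\to Z'$ is a cofibration with left adjoint $e'(z)=(z,ehz)$.
\end{lemma}

\begin{proof}
If $(z',x')\in N'$ and $z\leq z'$, then $hz\leq gx'$ and so $ehz\leq x'$. Thus $e'$ is left adjoint to $g'$, and clearly $g'e'=\id$. The poset $N'$ has least element $e'(0)$ and greatest element $(1,1)$. For $(z,x)<(z',x')$, the volume of $Z'$ is
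\[
V_Z(z,z')\sqcup\big(V_{X'}(x,x')\smallsetminus V_X(gx,gx')\big).
\]
If $z<z'$, the first summand is nonempty. If $z=z'$, then $x<x'$ and $gx=gx'$, so the second is nonempty. Hence $(N',Z')$ is an object of $\cH$.

The category $\cH$ is a full subcategory of the Grothendieck construction of $\Sys$ over the opposite of the category of finite posets with a greatest element. So $(N',Z')$ is a pushout by (G1). The map $g'^*Z\to Z'$ is a pushout of the cofibration $h'^*\varphi$. Its image under $e'^*$ is a pushout of the isomorphism $e'^*h'^*\varphi=h^*e^*\varphi$.
\end{proof}

Taking $Z=*$, we see that the quotient $X'/X$ is the restriction of $X'$ to $g^{-1}(1)=[e(1),1]$. The next lemma is the reason for introducing volumes.

\begin{lemma}\label{lem:rigid}
Let $(g,\varphi)\colon(L,X)\cof(L',X')$ be a cofibration with left adjoint $e$.
\begin{enumerate}
\item[(a)] It is a monomorphism.
\item[(b)] If $X'/X$ is zero, it is an isomorphism.
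\item[(c)] Suppose that the square
\[
\begin{tikzcd}
(L,X)\ar[r,tail,"{(g,\varphi)}"]\ar[d,"{(v,\alpha)}"']&(L',X')\ar[d,"{(v',\alpha')}"]\\
(M,Y)\ar[r,tail,"{(k,\psi)}"']&(M',Y')
\end{tikzcd}
\]
commutes, that the vertical maps are weak equivalences, and that $(k,\psi)$ is a cofibration with left adjoint $f$. Then $v'f=ev$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One recovers $(h,\chi)$ from $(hg,\varphi\circ g^*\chi)$ by restricting along $e$.

For the other two parts we use that $\#V(x,z)=\#V(x,y)+\#V(y,z)$ for any volume $V$ and any $x\leq y\leq z$.

(b) Here $e(1)=1$. For $y\in L'$, the map $\varphi$ gives an injection $V_{X'}(egy,1)\cong V_X(gy,1)\cof V_{X'}(y,1)$. So $V_{X'}(egy,y)=\emptyset$, and $egy=y$ by \eqref{eq:pos}. Thus $g$ is invertible with inverse $e$, and $\varphi$ is invertible because $e^*\varphi$ is.

(c) Let $y\in M$, and put $x=vy$ and $x'=v'fy$. From $gv'=vk$ we get $gx'=x$, so $ex\leq x'$. Evaluating the square on volumes at the pair $(0,fy)$ shows that the composites
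\[
V_X(0,x)\cof V_{X'}(0,x')\xrightarrow{\sim}V_{Y'}(0,fy)
\quad\text{and}\quad
V_X(0,x)\xrightarrow{\sim}V_Y(0,y)\cong V_{Y'}(0,fy)
\]
agree. By Lemma \ref{lem:rel}, the first arrow is a bijection. Since also $V_X(0,x)\cong V_{X'}(0,ex)$, we find $V_{X'}(ex,x')=\emptyset$. Hence $x'=ex$.
\end{proof}

\begin{theorem}\label{thm:H is Wald}
Definition \ref{def:H} gives a functor $\cH\colon\Diag\to\Wald$.
\end{theorem}

\begin{proof}
Only the gluing axiom and functoriality remain. Take a square as in Lemma \ref{lem:rigid}(c). Take also maps $(L,X)\to(N,Z)$ and $(M,Y)\to(O,T)$ with poset maps $h$ and $l$, and a compatible weak equivalence $Z\to T$ with poset map $u$, so that $hu=vl$. The induced morphism of pushouts has poset map $u\times v'\colon O\times_MM'\to N\times_LL'$. By Lemma \ref{lem:rigid}(c), this sends the least element $(0,fl0)$ to
\[
(u0,v'fl0)=(0,evl0)=(0,eh0),
\]
which is the least element. The map of systems is a weak equivalence by the gluing axiom in $\Sys(O\times_MM')$.

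A morphism in $\Diag$ acts on the objects $X_I$ and leaves posets and volumes unchanged. This action is strictly functorial, and it is exact by Lemmas \ref{lem:U} and \ref{lem:pushout}.
\end{proof}

\subsection{Comparing the $K$-theory of $\cH(J,D)$ with the homotopy colimit}

Call an object $X$ of $S_n\cH$ or $S_n\Rel$ \emph{nondegenerate} if $X(a,b)$ is nonzero for all $a<b$. These objects span semi-simplicial categories $wS^\nd_\bullet\cH$ and $wS^\nd_\bullet\Rel$. Each $wS_n^\nd\Rel$ is contractible, since the flag whose successive quotients are singletons is an initial object.

Given a flag $(L_0,X^0)\cof\dots\cof(L_n,X^n)$ in $\cH$, write $(g_a,\varphi_a)$ for the cofibration $X^a\cof X^n$ and $e_a$ for its left adjoint. We obtain a monotone map
\[
t\colon[n]\to L_n,\qquad t(a)=e_a(1),
\]
with $t(0)=0$ and $t(n)=1$. The quotient $X^b/X^a$ is zero if and only if $t(a)=t(b)$. So the flag is nondegenerate if and only if $t$ is injective.

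\begin{lemma}\label{lem:nd}
The inclusion induces an equivalence $\colim_{\Delta_{\mathrm{inj}}^\op}|wS_\bullet^\nd\cH|\simeq|wS_\bullet\cH|$.
\end{lemma}

\begin{proof}
The set of pairs $(a,b)$ for which $X(a,b)$ is zero is invariant under weak equivalence. It is recorded by the surjection $\sigma\colon[n]\to[m]$ in the image factorization of $t$. So $wS_n\cH$ is a disjoint union of categories indexed by such surjections. By Lemma \ref{lem:rigid}(b), $\sigma^*$ is an equivalence from $wS_m^\nd\cH$ to the summand indexed by $\sigma$. This says that $[n]\mapsto|wS_n\cH|$ is the left Kan extension of $[n]\mapsto|wS_n^\nd\cH|$ along $\Delta_{\mathrm{inj}}^\op\to\Delta^\op$, so the colimits agree.
\end{proof}

We now construct a supply of nondegenerate flags. Let $\mathbf A=(A,V)\in U_{[n]}\times S_n^\nd\Rel$. Define a system $c(\mathbf A)$ on $[n]$ with volume $V$ by setting $c(\mathbf A)_I=A|_I$ for every interval $I$ with more than one point. Its transition maps are identities or maps out of $\emptyset$. For nonempty $T\subseteq[n]$, let $\mathbf A\langle T\rangle\in\cH$ be the restriction of $c(\mathbf A)$ to $T$, where we identify $T$ with the ordinal $[\#T-1]$.

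Suppose that $T,T'\subseteq[n]$ and that $g\colon T'\to T$ is monotone, preserves the greatest element, and satisfies $g(x)\leq x$. Then $g$ defines a morphism $\mathbf A\langle T\rangle\to\mathbf A\langle T'\rangle$. On volumes, and on intervals where $g$ is not constant, it is induced by the inequality $g(x)\leq x$. On the other intervals it is the map out of $\emptyset$. These morphisms are compatible with composition. Set
\[
\iota_n(\mathbf A)(a,b)=\mathbf A\langle[a,b]\rangle,
\]
with the map from the $(a,b)$ entry to the $(a',b')$ entry defined by $g=\min(-,b)$.

We check that $\iota_n(\mathbf A)$ lies in $S_n^\nd\cH$. For $a\leq b\leq b'$, the map $g=\min(-,b)\colon[a,b']\to[a,b]$ has the inclusion as a left adjoint. For a flag $B$ in any Waldhausen category, the map of flags $(B^{\min(i,b)})_i\to(B^i)_i$ is a cofibration, because the maps to be tested are isomorphisms for $i\leq b$ and are $B^{i-1}\cof B^i$ for $i>b$. Hence $\mathbf A\langle[a,b]\rangle\to\mathbf A\langle[a,b']\rangle$ is a cofibration. Its quotient is $\mathbf A\langle[b,b']\rangle$ by Lemma \ref{lem:pushout}.

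\begin{proposition}\label{prop:iota}
The functor $\iota_n\colon wU_{[n]}\times wS_n^\nd\Rel\to wS_n^\nd\cH$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $n=0$ the source is $\Fam(J)$, which has an initial object, and the target is a point. Let $n\geq1$, and replace the target by the equivalent category of nondegenerate flags. Define
\[
\rho(X)=\big(t^*(X^n)_{L_n},\ t^*V_{X^n}\big).
\]
Let $X\to Y$ be a weak equivalence of flags whose last poset map is $v$. Then $v$ preserves $0$ and $1$, and $vt_Y=t_X$ by Lemma \ref{lem:rigid}(c). Thus $\rho$ is a functor to $wU_{[n]}\times wS_n^\nd\Rel$, and $\rho\iota_n=\id$. It remains to construct a natural weak equivalence $\pi\colon X\to\iota_n\rho(X)$.

Write $\mathbf A=\rho(X)$. The transition maps of $X^n$ give a map $\eta\colon t^*X^n\to c(\mathbf A)$ that is the identity on volumes and cocartesian on intervals. So $\pi^n=(t,\eta)\colon X^n\to\mathbf A\langle[n]\rangle$ is a weak equivalence, and it is natural in $X$.

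Now fix $1\leq a\leq n$. Let $d\colon[a]\to[n]$ be the inclusion, let $s=\min(-,a)\colon[n]\to[a]$, and put $t_a=g_atd$. For $x\leq a$ the element $t(x)$ lies in the image of $e_a$, and for $x\geq a$ we have $g_at(x)=1$. Therefore
\[
e_at_a=td\qquad\text{and}\qquad g_at=t_as.
\]
The composite $X^a\cof X^n\to\mathbf A\langle[n]\rangle$ is thus $(t_as,\chi)$, where $\chi=\eta\circ t^*\varphi_a\colon s^*t_a^*X^a\to c(\mathbf A)$. Define
\[
\pi^a=(t_a,d^*\chi)\colon X^a\to\mathbf A\langle[0,a]\rangle.
\]
This is a weak equivalence, because $t_a(0)=0$ and $d^*\chi=d^*\eta\circ t_a^*(e_a^*\varphi_a)$.

The composite of $\pi^a$ with $\mathbf A\langle[0,a]\rangle\cof\mathbf A\langle[n]\rangle$ has the form $(t_as,\chi')$ with $d^*\chi'=d^*\chi$. We claim that $\chi'=\chi$. More generally, for any system $Z$ on $[a]$, a map $s^*Z\to c(\mathbf A)$ is determined by its image under $d^*$. On volumes this is \eqref{eq:adj}. Since the transition maps of $c(\mathbf A)$ between intervals with more than one point are identities, the remaining components are determined by the component $s^*Z_{[a]}\to A$ at the interval $[n]$. By \eqref{eq:adj}, that component is determined by its restriction to $[a]$. This restriction is the component at the interval $[0,a]$, which proves the claim.

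So $\pi^a$ and $\pi^n$ commute with the cofibrations from level $a$ to level $n$. These cofibrations are monomorphisms by Lemma \ref{lem:rigid}(a). It follows that the $\pi^a$ form a map of flags, and that they inherit naturality from $\pi^n$.
\end{proof}

\begin{proposition}\label{prop:space}
There are equivalences $|wS_\bullet\cH(J,D)|\simeq|wU_{[\bullet]}|\simeq\Omega^\infty\Sigma\colim_JK\circ D$, natural in $(J,D)$.
\end{proposition}

\begin{proof}
Let $\delta\colon[m]\to[n]$ be injective. The inclusions $\delta([a,b])\subseteq[\delta a,\delta b]$ define weak equivalences $\mathbf A\langle[\delta a,\delta b]\rangle\to\mathbf A\langle\delta([a,b])\rangle$. Since $\delta$ commutes with minima, these form a natural transformation $\delta^*\iota_n\Rightarrow\iota_m\delta^*$, and the transformations are compatible with composition in $\delta$. The $\iota_n$ therefore assemble to a functor over $\Delta_{\mathrm{inj}}^\op$ between Grothendieck constructions. We obtain functors
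\[
\textstyle\int wS_\bullet^\nd\cH\ \xleftarrow{\ \iota\ }\ \int\big(wU_{[\bullet]}\times wS_\bullet^\nd\Rel\big)\ \longrightarrow\ \int wU_{[\bullet]}
\]
that are strictly natural in $(J,D)$. Both are homotopy equivalences by (G3), Proposition \ref{prop:iota}, and the contractibility of $wS_n^\nd\Rel$. Now (G2), Lemma \ref{lem:nd} and the cofinality of $\Delta_{\mathrm{inj}}^\op\to\Delta^\op$ give the first equivalence.

For the second, consider the natural map of spectra given in level $q$ by
\[
\textstyle\big|\int_JwS_\bullet^{(q)}D\big|\big/|J|\longrightarrow\big|wU(S_\bullet^{(q)}D)\big|\big/|\Fam(J)|,
\]
where we collapse the subcategories formed by the objects $*$ and by families of them. By (G2) it models the map $\colim_JK\circ D\to\colim_{i\in\Fam(J)}K(D_i)$. For $i=(j_s)$ we have $J\downarrow i=\coprod_sJ\downarrow j_s$ and $K(D_i)\simeq\bigoplus_sK(D(j_s))$. So $i\mapsto K(D_i)$ is left Kan extended from $J$, and the map is an equivalence. The category $\Fam(J)$ has finite coproducts, so it is sifted. Hence $\Omega^\infty\Sigma$ of the target is $\colim_i|wS_\bullet D_i|\simeq|wU_{[\bullet]}|$.
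\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hocolim}]
(i) Let $G_1=\Sigma K\cH$ and $G_2(J,D)=\Sigma\colim_JK\circ D$. These are functors $\Diag\to\Sp^{\geq0}$, and $\Omega^\infty G_1\simeq\Omega^\infty G_2$ by Proposition \ref{prop:space}. We deloop this equivalence with Segal's machine.

Let $\cat C^{(k)}$ be the category of functors from the subsets of $\{1,\dots,k\}$ to $\cat C$ that send $\emptyset$ to $*$ and disjoint unions to coproducts, with the pointwise Waldhausen structure. It is strictly functorial in $\cat C$ and in $k_+\in\Fin_*$, and it is equivalent to $\cat C^k$. Hence $k_+\mapsto G_2(J,D^{(k)})$ satisfies the Segal condition. So does $k_+\mapsto G_1(J,D^{(k)})$, since the condition is detected by $\Omega^\infty$. As $\Sp^{\geq0}$ is additive, a functor $M\colon\Fin_*\to\Sp^{\geq0}$ satisfying the Segal condition is canonically $k_+\mapsto M(1_+)\wedge k_+$. The spectrum associated to the $\Gamma$-space $\Omega^\infty M$ is therefore $M(1_+)$, naturally in $M$. The two $\Gamma$-spaces at hand are naturally equivalent, so $G_1\simeq G_2$.

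(ii) Let $J$ be a point and $D=\cat C$. The coproduct functor $\bigvee\colon U_Q\to S_Q\cat C$ is pushforward to the terminal object of $\Fam(J)$. It preserves cofibrations, weak equivalences and pushouts along cofibrations, and it inverts cocartesian maps. For $(L,X)\in\cH$ put $\bar X=\bigvee X_L\in S_L\cat C$. The transition maps identify $\bigvee X_I$ with $\bar X|_I$. So a morphism $(g,\varphi)\colon X\to Y$ induces a map $g^*\bar X\to\bar Y$, compatibly with composition. Define $\varepsilon(X)=\bar X(0,1)$, and send $(g,\varphi)$ to
\[
\bar X(0,1)\to\bar X(g0,1)\to\bar Y(0,1).
\]
This is a functor, and it preserves cofibrations and weak equivalences because these satisfy $g0=0$. In the situation of Lemma \ref{lem:pushout}, consider
\[
\begin{tikzcd}[row sep=scriptsize]
\bar X(0,1)\ar[r]\ar[d,tail]&\bar X(h0,1)\ar[r]\ar[d,tail]&\bar Z(0,1)\ar[d,tail]\\
\bar X'(0,1)\ar[r]&\bar X'(eh0,1)\ar[r]&\bar Z'(0,1).
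\end{tikzcd}
\]
The right square is a pushout by the formula for $Z'$. The left square is a pushout because its rows are the quotient maps by the isomorphic objects $\bar X(0,h0)\cong\bar X'(0,eh0)$. Thus $\varepsilon$ is exact.

The composite $S_n(\varepsilon)\circ\iota_n$ is isomorphic to $(A,V)\mapsto\bigvee A$. The functor $\bigvee\colon wU_{[n]}\to wS_n\cat C$ is left adjoint to the inclusion of one-element families, so it is a homotopy equivalence. By Proposition \ref{prop:iota}, $\varepsilon$ induces a homotopy equivalence $wS_n^\nd\cH\to wS_n\cat C$ for every $n$. By Lemma \ref{lem:nd} and (K1), it is a $K$-equivalence.
\end{proof}

\subsection{Connective spectra as colimits of $K$-theory spectra}

Let $\Theta$ be a skeleton of the full subcategory of $\Wald$ on the categories with countably many morphisms. We identify each such category with its representative in $\Theta$.

\begin{lemma}\label{lem:countable}
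For every Waldhausen category $\cat C$, the map $\colim_{(\cat F\to\cat C)\in\Theta\downarrow\cat C}K(\cat F)\to K(\cat C)$ is an equivalence.
\end{lemma}

\begin{proof}
Call a countable subcategory $\cat F\subseteq\cat C$ \emph{closed} if it contains
\begin{itemize}
\item the object $*$, and the maps between $*$ and the objects of $\cat F$;
\item a pushout square of $\cat C$ for each span in $\cat F$ with one leg a cofibration;
\item for every such pushout square lying in $\cat F$, all maps out of the pushout induced by maps in $\cat F$.
\end{itemize}
A closed subcategory inherits a Waldhausen structure, and a square in it is a pushout along a cofibration if and only if it is one in $\cat C$. Adjoining the required maps in countably many rounds shows that every countable set of morphisms lies in a closed subcategory. So the closed subcategories form a directed poset with union $\cat C$, and every object of $\Theta\downarrow\cat C$ maps uniquely to all sufficiently large ones. This poset is therefore cofinal, and the claim follows from (K1).
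\end{proof}

Fix a spectrum $E$. Let $P_E$ be the presheaf of spaces $\cat F\mapsto\Map(K(\cat F),E)$ on $\Theta$, and let $\Theta\downarrow E$ be its $\infty$-category of elements. For $G\colon\Theta\to\Spc$ put
\[
\langle G\rangle=\colim_{(\cat F,x)\in\Theta\downarrow E}G(\cat F).
\]
The Yoneda lemma gives $\langle\Hom(\cat F,-)\rangle\simeq P_E(\cat F)$.

Let $w_m\cat C$ be the category of strings of $m$ composable weak equivalences in $\cat C$ and all natural transformations, with the pointwise Waldhausen structure. Define
\[
G^h(\cat C)=\colim_{[m]\in\Delta^\op}G(w_m\cat C).
\]
For example, $\Hom(\cat F,-)^h=|w\Ex(\cat F,-)|$, where $w\Ex$ denotes the category of exact functors and natural weak equivalences. The following argument is the usual one for a singular construction; compare \cite[\S2.3]{MV99} and \cite[Lemma 1.6.5]{Wal85}.

\begin{lemma}\label{lem:sing}
The canonical map $\eta_G\colon G\to G^h$ induces an equivalence $\langle G\rangle\simeq\langle G^h\rangle$.
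\end{lemma}

\begin{proof}
A natural weak equivalence between exact functors $\cat C\to\cat C'$ gives a simplicial homotopy between the induced maps $w_\bullet\cat C\to w_\bullet\cat C'$ of simplicial objects in $\Theta$. So $G^h$ sends the two functors to homotopic maps. The inclusion $\cat C\to w_m\cat C$ of constant strings has evaluation at $0$ as an inverse up to natural weak equivalence. It is therefore inverted by $G^h$, and $\eta_{G^h}$ is an equivalence. Since $w_lw_m\cong w_mw_l$, the map $(\eta_G)^h$ is an equivalence as well.

By \cite[Proposition 5.2.7.4]{HTT}, these two facts make $(-)^h$ a localization functor with unit $\eta$. Thus $\Map(G^h,Y)\simeq\Map(G,Y)$ whenever $\eta_Y$ is an equivalence. That condition holds if $Y$ inverts $K$-equivalences, because $\cat C\to w_m\cat C$ is a $K$-equivalence. Taking $Y=\Map(P_E(-),T)$ for a space $T$, we get $\Map(\langle G^h\rangle,T)\simeq\Map(\langle G\rangle,T)$.
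\end{proof}

\begin{lemma}\label{lem:sifted}
The $\infty$-category $\Theta\downarrow E$ is sifted.
\end{lemma}

\begin{proof}
It is nonempty, so we must show that the $\infty$-category of cocones on two objects $(\cat F,x)$ and $(\cat F',x')$ is weakly contractible. Its classifying space is the fiber over $(x,x')$ of the second map in
\[
P_E(\cat F\times\cat F')\simeq\langle\Hom(\cat F\times\cat F',-)\rangle\to\langle\Hom(\cat F,-)\times\Hom(\cat F',-)\rangle\to P_E(\cat F)\times P_E(\cat F').
\]
The composite is an equivalence by (K1). Restriction $w\Ex(\cat F\times\cat F',\cat C)\to w\Ex(\cat F,\cat C)\times w\Ex(\cat F',\cat C)$ is an equivalence of categories, with inverse given by the coproduct. So the first map is an equivalence by Lemma \ref{lem:sing}, and hence so is the second.
\end{proof}

Let $\cat F_n\in\Theta$ be the category of diagrams $T_n\to\dots\to T_1$ of finite pointed sets, with levelwise injections as cofibrations and isomorphisms as weak equivalences. Thus $\cat F_1=\Fin_*$. Let $q_a\colon\cat F_1\to\cat F_n$ place a pointed set in level $a$ and $*$ in the other levels. Define $y\in S_n\cat F_n$ by letting $y(a,b)$ be $S^0$ in the levels $a<k\leq b$, with identities between them, and $*$ elsewhere.

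\begin{lemma}\label{lem:free}
Evaluation at $y$ is an equivalence $w\Ex(\cat F_n,\cat C)\to wS_n\cat C$. The functors $q_a$ induce an equivalence $K(\cat F_1)^{\oplus n}\to K(\cat F_n)$.
\end{lemma}

\begin{proof}
The diagram $y(0,k)$ corepresents $T\mapsto T_k$. By adding elements in order of increasing level, we write every cofibration of $\cat F_n$ as a finite composite of pushouts of the maps $y(0,k-1)\cof y(0,k)$.

For $A\in S_n\cat C$, let $T\otimes A$ be an object corepresenting the functor that sends $C\in\cat C$ to the set of maps from $T$ to the diagram of pointed sets $k\mapsto\cat C(A(0,k),C)$. We have $y(0,k)\otimes A=A(0,k)$. Induction over the pushouts above shows that $T\otimes A$ exists and is exact in $T$, and $y\otimes A\cong A$. The same induction shows that $T\otimes f(y)\to f(T)$ is an isomorphism for exact $f$, and, using the gluing axiom, that $T\otimes-$ preserves weak equivalences. This proves the first claim.

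Let $r_a(T)=T_a$. Then $r_aq_b$ is the identity for $a=b$ and zero otherwise. Let $T^{\leq a}\subseteq T$ be the subdiagram supported in levels at most $a$. Applying (K2) to the sequences $T^{\leq a-1}\cof T^{\leq a}\twoheadrightarrow q_ar_aT$ gives $\sum_aK(q_ar_a)\simeq\id$, which proves the second claim.
\end{proof}

\begin{proposition}\label{prop:dense}
The canonical map $E'=\colim_{(\cat F,x)\in\Theta\downarrow E}K(\cat F)\to E$ is a connective cover.
\end{proposition}

\begin{proof}
The spectrum $E'$ is connective, so it suffices to show that $\Omega^\infty E'\to\Omega^\infty E$ is an equivalence. Consider the simplicial space $Y_n=\langle|wS_n(-)|\rangle$. By Lemma \ref{lem:sifted} and (K1), $Y_0$ is contractible and $|Y_\bullet|\simeq\Omega^\infty\Sigma E'$.

By Lemmas \ref{lem:sing} and \ref{lem:free}, evaluation at $y$ induces an equivalence $P_E(\cat F_n)\simeq Y_n$. Since $y(a-1,a)=q_a(S^0)$, the $a$-th edge map $Y_n\to Y_1$ corresponds to $P_E(q_a)$. The second part of Lemma \ref{lem:free} now shows that $Y_\bullet$ satisfies the Segal condition.

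By naturality of the map $|wS_1(-)|\to\Omega|wS_\bullet(-)|$, the composite
\[
\Map(K(\Fin_*),E)\simeq Y_1\to\Omega|Y_\bullet|\simeq\Omega^\infty E'\to\Omega^\infty E
\]
is evaluation at the class of $S^0$. It is an equivalence by (K3). It also induces a homomorphism from the monoid $\pi_0Y_1$ to the group $\pi_0E$, so $\pi_0Y_1$ is a group. Hence $Y_1\to\Omega|Y_\bullet|$ is an equivalence \cite[Proposition 1.5]{Seg74}, and therefore so is $\Omega^\infty E'\to\Omega^\infty E$.
\end{proof}

\subsection{The inverse equivalence}

Let $P$ be a simplicial presheaf on $\Theta$. Regard it as a presheaf of sets on $\Theta\times\Delta$, and let $\el(P)$ be its category of elements. We write $\cH(P)$ for the value of $\cH$ on the diagram $\el(P)\to\Theta\subseteq\Wald$.

Let $\ell\colon\Fun(\Theta^\op,\Spc)\to\Sp$ be the colimit-preserving extension of $K|_\Theta$. A presheaf on $\Theta\times\Delta$ is the colimit of the representables over it, and geometric realization takes the presheaf represented by $(\cat F,[m])$ to the one represented by $\cat F$. So Theorem \ref{thm:hocolim}(i) gives a natural equivalence
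\begin{equation}\label{eq:ell}
K(\cH(P))\simeq\colim_{(\cat F,[m],p)\in\el(P)}K(\cat F)\simeq\ell(P).
\end{equation}

\begin{definition}
Choose functorial cofibrant and fibrant replacements $E^c\to E\to E^f$ in $\Sp^\Sigma$. We model $P_E$ by the simplicial presheaf $\cat F\mapsto\Map(K(\cat F)^c,E^f)$, and define $\cat R(E)=\cH(P_E)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ell} we have $K(\cat R(E))\simeq\ell(P_E)$. The natural map $\ell(P_E)\to E$ is a connective cover by Proposition \ref{prop:dense}. This proves (i).

For (ii), let $N_{\cat C}=\Hom(-,\cat C)$, regarded as a discrete simplicial presheaf on $\Theta$. Applying $K$ to exact functors gives a map $N_{\cat C}\to P_{K(\cat C)}$ that is strictly natural in $\cat C$. In
\[
\ell(N_{\cat C})\to\ell(P_{K(\cat C)})\to K(\cat C),
\]
the composite is an equivalence by Lemma \ref{lem:countable}, and the second map is an equivalence by Proposition \ref{prop:dense}. By \eqref{eq:ell}, the natural exact functor $\cH(N_{\cat C})\to\cat R(K(\cat C))$ is a $K$-equivalence.

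The tautological cocone on $\el(N_{\cat C})\to\Wald$ is a morphism to $(\mathrm{pt},\cat C)$ in $\Diag$. By Lemma \ref{lem:countable} and Theorem \ref{thm:hocolim}, both functors in
\[
\cH(N_{\cat C})\to\cH(\mathrm{pt},\cat C)\xrightarrow{\ \varepsilon\ }\cat C
\]
are $K$-equivalences. The composite sends an object to the coproduct of a finite family in $\cat C$. The family is strictly natural in $\cat C$, but its coproduct involves a choice. We therefore let $\cat T(\cat C)$ be the category of objects of $\cH(N_{\cat C})$ equipped with a coproduct diagram for this family. Its morphisms, cofibrations and weak equivalences are those of $\cH(N_{\cat C})$, and its zero object is $*$ with the choice $*$. Exact functors preserve coproduct diagrams, so $\cat T$ is a functor. The forgetful equivalence $\cat T(\cat C)\to\cH(N_{\cat C})$ and the functor $\cat T(\cat C)\to\cat C$ that selects the chosen coproduct are strictly natural $K$-equivalences. This proves (ii).

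Finally, let $B$ be a small category. By (i), $\cat R$ sends stable equivalences to $K$-equivalences. So composition with $K$ and with $\cat R$ descends to functors
\[
K\colon\Fun(B,\Wald)[W_K^{-1}]\rightleftarrows\Fun(B,\Sp)\colon\cat R.
\]
The functor $K$ lands in the full subcategory $\Fun(B,\Sp^{\geq0})$. On that subcategory $K\cat R\simeq\id$ by (i), and $\cat RK\simeq\id$ by (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
Take $\Gamma=\cat R\circ\Phi$ and apply Theorem \ref{thm:main}(i). On a small subcategory $B\subseteq\cat A$, two lifts of $\Phi$ become equivalent in $\Fun(B,\Wald)[W_K^{-1}]$. To obtain a zig-zag consisting of $K$-equivalences, note that their $K$-theory diagrams are isomorphic in the homotopy category of the projective model structure on $\Fun(B,\Sp^\Sigma)$. They are therefore joined by a zig-zag of objectwise stable equivalences. Apply $\cat R$ to this zig-zag and use Theorem \ref{thm:main}(ii) at both ends.

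The functor $K^S$ induces an equivalence from the localization of symmetric monoidal categories at the $K^S$-equivalences to $\Sp^{\geq0}$ \cite{Tho95,Man10}; see also \cite{CCP}. Since $K\circ\Gamma\simeq K^S$ and $K$ induces an equivalence, so does $\Gamma$.
\end{proof}

\end{document}
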